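\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{{\mathcal Q}\mathit{sym}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bZ}{\overline{Z}}

\begin{document}

\title{Peak functions and the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Mykytiuk, Sottile, and
van Willigenburg that Stembridge's peak algebra is the Hopf dual of the
algebra of noncommutative symmetric functions modulo the Euler relations.
The Cayley transform provides free generators for the noncommutative symmetric
functions, and one identity shows that imposing the Euler relations just
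deletes the generators of even degree.
The duality then follows by inclusion-exclusion, with no case analysis or
dimension count.
The same argument applies to the shifted quasi-symmetric functions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Bayer and Billera~\cite{BB} found all linear relations among the flag numbers
of Eulerian posets.
Billera and Liu~\cite{BL} organised these into an ideal $\I$, generated by the
Euler relations, in a free algebra which may be identified with the algebra
$NC$ of noncommutative symmetric functions.
The dual algebra $\Q$ of quasi-symmetric functions contains the peak algebra
$\Pi$, which arose in Stembridge's work on enriched
$P$-partitions~\cite{Stem}.
Bergeron, Mykytiuk, Sottile, and van
Willigenburg~\cite[Theorem~5.4]{BMSW} joined the two subjects by proving that
$\Pi$ and $NC/\I$ are dual Hopf algebras over $\QQ$.

Their proof checks, case by case, that each peak function vanishes on $\I$.
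It then compares dimensions, using Stembridge's basis theorem for $\Pi$ and
the theorem of Billera and Liu that $NC/\I$ is free.
The Hopf structure of $\Pi$ is taken from~\cite{Stem,BMSW2}.
Later treatments place the duality within larger theories.
Bergeron, Hivert, and Thibon~\cite[Sections~2--3]{BHT} start from the
diagonalisation of the noncommutative $(1-q)$-transform and a formula for its
action on ribbon functions.
Aguiar, Bergeron, and Sottile~\cite[Sections~5--6]{ABS} develop the notion of
the odd subalgebra of a combinatorial Hopf algebra and then determine it for
$\Q$.

We obtain the duality from a change of variables.
If $H(t)$ is the generating series of the complete functions in $NC$, then the
Euler relations say that $H(-t)H(t)=1$.
Cayley's substitution $Z=(H-1)/(H+1)$, which turns orthogonal matrices into
skew-symmetric ones, turns this quadratic condition into the linear condition
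$Z(-t)=-Z(t)$.
Thus $\I$ is generated by a subset of a set of free generators, and its whole
annihilator can be read off from the dual basis.
The only result we assume is the duality of $NC$ and $\Q$.
The freeness of $NC/\I$, the independence of the peak functions, and the
closure of $\Pi$ under product and coproduct, all of which are inputs
in~\cite{BMSW}, become consequences.

The bases we use are known.
The functions $\eta_\gamma$ for odd compositions $\gamma$ are, up to sign, the
monomial peak functions of Hsiao~\cite{Hsiao}, and they are the basis used
in~\cite[Section~6]{ABS}.
Lemma~\ref{lem:peak}, which we reprove, is Hsiao's relation between them and
the peak functions; for the bijection in its proof see also
Schocker~\cite[Proposition~3.1]{Scho}.
Grinberg and Vassilieva~\cite[Sections~3--4]{GV} extended the $\eta_\gamma$ to
all compositions, and found the multiplicative dual basis and its generating
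series, our $Z$.
Similar hyperbolic tangent series occur in~\cite[Section~4.1]{BHT}
and~\cite{BNT}.
In the language of flag vectors, our description of $\I$ is equivalent to a
result of Bayer and Hetyei on the flag $L$-vector.
They derive it in~\cite{BH1} from the Bayer--Klapper theorem on the
$cd$-index~\cite{BK}, and in~\cite[Section~5]{BH2} by an inductive calculation
with flag numbers.
What is new here, to our knowledge, is the use of the
factorisation~\eqref{eq:key} in place of these arguments, and the resulting
direct proof of the duality.

Section~2 contains the complete proof.
Section~3 illustrates it in low degree and for Eulerian posets.
In Section~4, the same two lemmas give the companion
result~\cite[Theorem~5.7]{BMSW} on shifted quasi-symmetric functions.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality from a change of generators}

We work over a commutative ring $R$ in which $2$ is invertible.
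The setting of~\cite[Theorem~5.4]{BMSW} is $R=\QQ$.

For a composition $\beta\models n$, let $k(\beta)$ be its number of parts and
let $D(\beta)\subseteq[n-1]$ be its set of proper partial sums.
Write $\gamma\preccurlyeq\beta$ when $\gamma\models n$ refines $\beta$, that
is, when $D(\beta)\subseteq D(\gamma)$.
The graded Hopf algebra $NC=R\langle h_1,h_2,\ldots\rangle$ has $\deg h_n=n$
and $\Delta h_n=\sum_{i+j=n}h_i\otimes h_j$, where $h_0=1$.
Its graded Hopf dual is $\Q$, with the monomial functions $M_\beta$ dual to
the products $S^\beta=h_{\beta_1}h_{\beta_2}\cdots$; see~\cite{GKal,MR}.

Put
\[
  X_m\ :=\ \sum_{i+j=m}(-1)^i\,h_ih_j\qquad(m\geq0),
\]
and let $\I$ be the two-sided ideal of $NC$ generated by the {\sl even Euler
relations} $X_2,X_4,X_6,\ldots$.
We write $\I^\perp$ for its annihilator in $\Q$.

For $n\geq1$ and $P\subseteq\{2,\ldots,n-1\}$, define a function of degree $n$
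by
\begin{equation}\label{eq:theta}
  \theta_P\ :=\
  \sum_{\substack{\beta\models n\\ P\subseteq D(\beta)\cup(D(\beta)+1)}}
  2^{k(\beta)}M_\beta\,.
\end{equation}
In~\cite{BMSW} this is called $\theta_\alpha$, where $D(\alpha)=P$.
If $P$ has no two consecutive elements, then $P$ is a {\sl peak set} and
$\theta_P$ is a {\sl peak function}.
Let $\Pi$ be the $R$-span of $1$ and the peak functions of all degrees.

\begin{thm}\label{thm:main}
The ideal $\I$ is a Hopf ideal and $\I^\perp=\Pi$.
Thus $\Pi$ is a Hopf subalgebra of $\Q$, and the pairing of $\Q$ with $NC$
gives an isomorphism of graded Hopf algebras
\[
   (NC/\I)^*\ \cong\ \Pi\,.
\]
\end{thm}

The proof rests on two lemmas about a new set of generators.
Let $t$ be a central variable and set $H:=\sum_{n\geq0}h_nt^n$.
The series $1+H$ has constant term $2$, so it is invertible, and we may define
\begin{equation}\label{eq:Z}
  Z\ =\ \sum_{n\geq1}z_nt^n\ :=\ (H-1)(1+H)^{-1}\ =\ (1+H)^{-1}(H-1)\,.
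\end{equation}
Each $z_n$ is homogeneous of degree $n$.
Write $z^\gamma:=z_{\gamma_1}z_{\gamma_2}\cdots$.
Since $1-Z=2(1+H)^{-1}$, we have $H=1+2Z+2Z^2+\cdots$.
Hence $h_n=2\sum_{\gamma\models n}z^\gamma$ for $n\geq1$, and multiplying
these expressions gives
\begin{equation}\label{eq:Sz}
  S^\beta\ =\ 2^{k(\beta)}\sum_{\gamma\preccurlyeq\beta}z^\gamma\,.
\end{equation}
This system is triangular with invertible diagonal entries, so the $z^\gamma$
form a basis of $NC$.
Transposing it, we find that the dual basis of $\Q$ is
\begin{equation}\label{eq:eta}
  \eta_\gamma\ =\ \sum_{\beta\succcurlyeq\gamma}2^{k(\beta)}M_\beta\,.
\end{equation}

\begin{lem}\label{lem:euler}
For each $r\geq0$, the elements $X_2,X_4,\ldots,X_{2r}$ generate the same
ideal as $z_2,z_4,\ldots,z_{2r}$.
Moreover, $X_m\in\I$ for every $m>0$.
\end{lem}

\begin{proof}
Let a bar denote the substitution $t\mapsto-t$, so that
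$\bH H=\sum_{m\geq0}X_mt^m$.
By~\eqref{eq:Z}, we have $Z(1+H)=H-1$ and $(1+\bH)\bZ=\bH-1$.
Therefore
\begin{align*}
  (1+\bH)(Z+\bZ)(1+H)\ &=\ (1+\bH)(H-1)+(\bH-1)(1+H)\\
                       &=\ 2(\bH H-1)\,.
\end{align*}
Dividing by $2$ gives
\begin{equation}\label{eq:key}
  \sum_{m>0}X_mt^m\ =\ (1+\bH)\,(z_2t^2+z_4t^4+z_6t^6+\cdots)\,(1+H)\,.
\end{equation}
Both outer factors have constant term $2$, so $X_{2r}-4z_{2r}$ lies in the
ideal generated by $z_2,\ldots,z_{2r-2}$ for each $r\geq1$.
The first assertion follows by induction on $r$.
In particular $\I$ contains every $z_{2r}$, and then~\eqref{eq:key} gives the
second.
\end{proof}

Call a composition {\sl odd} if all of its parts are odd.

\begin{lem}\label{lem:peak}
For $n\geq1$, the peak functions of degree $n$ form a basis for the span of
the $\eta_\gamma$ with $\gamma\models n$ odd.
\end{lem}

\begin{proof}
Given $P\subseteq\{2,\ldots,n-1\}$, call the pairs $\{p-1,p\}$ with $p\in P$
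the {\sl dominoes} of $P$.
Let $\gamma(P)\models n$ be the composition such that
$[n-1]\setminus D(\gamma(P))$ is their union.
By~\eqref{eq:theta}, $\theta_P$ is the sum of $2^{k(\beta)}M_\beta$ over those
$\beta$ for which $D(\beta)$ meets every domino of $P$.
By~\eqref{eq:eta}, $\eta_{\gamma(Q)}$ is the same sum over those $\beta$ for
which $D(\beta)$ misses every domino of $Q$.
Inclusion-exclusion now gives
\begin{equation}\label{eq:IE}
  \theta_P\ =\ \sum_{Q\subseteq P}(-1)^{|Q|}\,\eta_{\gamma(Q)}\,.
\end{equation}

The set $P$ is a peak set exactly when its dominoes are disjoint.
For any $\gamma\models n$, the maximal runs of consecutive integers in
$[n-1]\setminus D(\gamma)$ have lengths $\gamma_i-1$, one run for each part
$\gamma_i>1$.
A run has one tiling by dominoes if its length is even, and none otherwise.
Thus $P\mapsto\gamma(P)$ is a bijection from peak sets to odd compositions of
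$n$.
As subsets of peak sets are peak sets, the equations~\eqref{eq:IE} for peak
sets $P$ form a triangular system with diagonal entries $\pm1$, which proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:euler}, $\I$ is generated by $z_2,z_4,\ldots$, so it is
spanned by the basis elements $z^\gamma$ for which $\gamma$ has an even part.
Hence $\I^\perp$ is spanned by the remaining dual basis elements, the
$\eta_\gamma$ with $\gamma$ odd, including $1$ for the empty composition.
By Lemma~\ref{lem:peak}, $\I^\perp=\Pi$.

We have $\Delta H=H\otimes H$ and $\Delta\bH=\bH\otimes\bH$ in
$(NC\otimes NC)[[t]]$.
Thus the series $X:=\bH H$, which is the Euler character of~\cite{ABS},
satisfies $\Delta X=X\otimes X$, and so the antipode sends it to $X^{-1}$.
By Lemma~\ref{lem:euler}, $X\equiv1$ modulo $\I$.
For $m>0$, it follows that $\Delta X_m\in\I\otimes NC+NC\otimes\I$ and that
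the antipode of $X_m$ lies in $\I$.
The counit vanishes on these $X_m$, so $\I$ is a Hopf ideal.

Finally, $NC/\I$ is a free $R$-module of finite rank in each degree, with
basis the $z^\gamma$ for $\gamma$ odd.
The transpose of $NC\to NC/\I$ is therefore an injective morphism of graded
Hopf algebras $(NC/\I)^*\to\Q$, and its image is $\I^\perp=\Pi$.
\end{proof}

\begin{rem}
The proof shows that $NC/\I\cong R\langle z_1,z_3,z_5,\ldots\rangle$, which
recovers the result of Billera and Liu that this algebra is free with one
generator in each odd degree.
The hypothesis on $R$ is necessary, since in degree $1$ the module $\I^\perp$
is spanned by $M_1$ while $\Pi$ is spanned by $2M_1$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}

\begin{example}
{\it Low degrees.}\quad
The first two generators are $z_1=\frac12h_1$ and
$z_2=\frac12h_2-\frac14h_1^2$.
Equation~\eqref{eq:key} begins with $X_1=0$ and
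\begin{align*}
  X_2\ &=\ 4z_2\,,\\
  X_3\ &=\ 2z_2h_1-2h_1z_2\,,\\
  X_4\ &=\ 4z_4+2h_2z_2-h_1z_2h_1+2z_2h_2\,.
\end{align*}
In degree $4$, the ideal $\I$ is spanned by the $z^\gamma$ for
$\gamma=4,\,22,\,211,\,121,\,112$.
Its annihilator is spanned by $\eta_{1111}$, $\eta_{31}$, and $\eta_{13}$, and
the three peak functions are
\[
  \theta_\emptyset=\eta_{1111}\,,\qquad
  \theta_{\{2\}}=\eta_{1111}-\eta_{31}\,,\qquad
  \theta_{\{3\}}=\eta_{1111}-\eta_{13}\,.
\]
\end{example}

\begin{example}
{\it Pieri operators on Eulerian posets.}\quad
As in~\cite[Example~4.3]{BMSW}, let $NC$ act on the right on the span of a
finite graded poset, with $x.h_k$ the sum of the elements $y>x$ lying $k$
ranks above $x$.
The function $K_{[x,y]}\in\Q$ sends $\Psi\in NC$ to the coefficient
$\langle x.\Psi,y\rangle$ of $y$ in $x.\Psi$.
For an interval $[x,y]$ of rank $m>0$,
\[
  \langle x.X_m,y\rangle\ =\ \sum_{x\leq w\leq y}(-1)^{rk(w)-rk(x)}\,,
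\]
which is zero when the poset is Eulerian.
In that case every $z_{2r}$ acts as zero by Lemma~\ref{lem:euler}, and so
\[
  K_{[x,y]}\ =\ \sum_{\gamma\ \mathrm{odd}}
     \langle x.z^\gamma,y\rangle\,\eta_\gamma\ \in\ \Pi\,.
\]
The coefficients are obtained from the flag numbers
$\langle x.S^\beta,y\rangle$ by inverting~\eqref{eq:Sz}:
\[
  z^\gamma\ =\ \sum_{\beta\preccurlyeq\gamma}
     (-1)^{k(\beta)-k(\gamma)}\,2^{-k(\beta)}S^\beta\,.
\]
This identifies $2\langle x.z^\gamma,y\rangle$ with the entry of the flag
$L$-vector of~\cite{BH1} indexed by the complement of $D(\gamma)$, a
coefficient of Stanley's $ce$-index~\cite{Stan}.
For the face lattice of a polygon with $v$ vertices we get
\[
  K\ =\ \tfrac v4\,\eta_{111}-\tfrac{v-2}4\,\eta_3
   \ =\ \tfrac12\,\theta_\emptyset+\tfrac{v-2}4\,\theta_{\{2\}}\,.
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifted quasi-symmetric functions}

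The functions $\theta_P$ for arbitrary $P\subseteq\{2,\ldots,n-1\}$ are the
shifted quasi-symmetric functions of Billey and Haiman~\cite{BiHa,BMSW2}.
Let $\Xi$ be the $R$-span of $1$ and all of these functions.
Over $\QQ$, the following is~\cite[Theorem~5.7]{BMSW}, whose proof uses the
coalgebra structure of $\Xi$ and a recurrence for its dimensions
from~\cite{BMSW2}.
Here it suffices to let the dominoes overlap.

\begin{thm}\label{thm:shifted}
The module $\Xi$ and the ideal $\mathcal J$ generated by $X_2=2h_2-h_1^2$ are
the annihilators of each other, and $\Xi$ is a Hopf subalgebra of $\Q$.
\end{thm}

\begin{proof}
Equation~\eqref{eq:IE} was proved for all $P\subseteq\{2,\ldots,n-1\}$.
By M\"obius inversion, the $\theta_P$ and the $\eta_{\gamma(P)}$ have the same
span.
A subset of $[n-1]$ is a union of possibly overlapping dominoes exactly when
it has no maximal run of length $1$.
Hence $\Xi$ is spanned by the $\eta_\gamma$ for which $\gamma$ has no part
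equal to $2$.
Since $X_2=4z_2$, the ideal $\mathcal J$ is spanned by the $z^\gamma$ for all
other $\gamma$, and this proves the first assertion.

As $X_1=0$ and $\Delta X=X\otimes X$, the element $X_2$ is primitive.
Thus $\mathcal J$ is a Hopf ideal, and $\Xi\cong(NC/\mathcal J)^*$ is a Hopf
subalgebra of $\Q$ as before.
\end{proof}

\begin{rem}
Here too it is necessary to invert $2$.
Over $\mathbb Z$, every $\theta_P$ vanishes on $X_3=h_2h_1-h_1h_2$, because
$2X_3=X_2h_1-h_1X_2$.
However, reduction modulo $2$ shows that $X_3$ is not in the ideal generated
by $X_2$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ABS}
M.~Aguiar, N.~Bergeron, and F.~Sottile,
\emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville
relations}, Compos. Math. \textbf{142} (2006), 1--30.

\bibitem{BB}
M.~Bayer and L.~Billera,
\emph{Generalized Dehn--Sommerville relations for polytopes, spheres and
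Eulerian partially ordered sets}, Invent. Math. \textbf{79} (1985), 143--157.

\bibitem{BH1}
M.~Bayer and G.~Hetyei,
\emph{Flag vectors of Eulerian partially ordered sets},
European J. Combin. \textbf{22} (2001), 5--26; arXiv:math/9907144.

\bibitem{BH2}
M.~Bayer and G.~Hetyei,
\emph{Generalizations of Eulerian partially ordered sets, flag numbers, and
the M\"obius function}, Discrete Math. \textbf{256} (2002), 577--593;
arXiv:math/0101075.

\bibitem{BK}
M.~Bayer and A.~Klapper,
\emph{A new index for polytopes},
Discrete Comput. Geom. \textbf{6} (1991), 33--47.

\bibitem{BHT}
N.~Bergeron, F.~Hivert, and J.-Y.~Thibon,
\emph{The peak algebra and the Hecke--Clifford algebras at $q=0$},
J. Combin. Theory Ser. A \textbf{107} (2004), 1--19.

\bibitem{BMSW}
N.~Bergeron, S.~Mykytiuk, F.~Sottile, and S.~van Willigenburg,
\emph{Noncommutative Pieri operators on posets},
J. Combin. Theory Ser. A \textbf{91} (2000), 84--110.

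\bibitem{BMSW2}
N.~Bergeron, S.~Mykytiuk, F.~Sottile, and S.~van Willigenburg,
\emph{Shifted quasi-symmetric functions and the Hopf algebra of peak
functions}, Discrete Math. \textbf{246} (2002), 57--66.

\bibitem{BL}
L.~Billera and N.~Liu,
\emph{Noncommutative enumeration in graded posets},
J. Algebraic Combin. \textbf{12} (2000), 7--24.

\bibitem{BiHa}
S.~Billey and M.~Haiman,
\emph{Schubert polynomials for the classical groups},
J. Amer. Math. Soc. \textbf{8} (1995), 443--482.

\bibitem{BNT}
O.~Bouillot, J.-C.~Novelli, and J.-Y.~Thibon,
\emph{A two-parameter deformation of the quasi-shuffle and new bases of
quasi-symmetric functions}, arXiv:2209.13317.

\bibitem{GKal}
I.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~Retakh, and J.-Y.~Thibon,
\emph{Noncommutative symmetric functions},
Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{GV}
D.~Grinberg and E.~Vassilieva,
\emph{The enriched $q$-monomial basis of the quasisymmetric functions},
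Electron. J. Combin. \textbf{31} (2024), no.~4, Paper 4.20; arXiv:2309.01118.

\bibitem{Hsiao}
S.~Hsiao,
\emph{Structure of the peak Hopf algebra of quasisymmetric functions},
preprint, 2007.

\bibitem{MR}
C.~Malvenuto and C.~Reutenauer,
\emph{Duality between quasi-symmetric functions and the Solomon descent
algebra}, J. Algebra \textbf{177} (1995), 967--982.

\bibitem{Scho}
M.~Schocker,
\emph{The peak algebra of the symmetric group revisited},
Adv. Math. \textbf{192} (2005), 259--309; arXiv:math/0209376.

\bibitem{Stan}
R.~Stanley,
\emph{Flag $f$-vectors and the $cd$-index},
Math. Z. \textbf{216} (1994), 483--499.

\bibitem{Stem}
J.~Stembridge,
\emph{Enriched $P$-partitions},
Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

\end{thebibliography}

\end{document}
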